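\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{theorem}{Theorem}
\renewcommand*{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\G}{\Gamma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Prob}{Prob}

\title{Hyperfiniteness of convergence actions of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated group hyperbolic relative to a finite collection of subgroups $\cP$. We prove that a convergence action of $G$ on a compact metrizable space induces a hyperfinite equivalence relation if and only if its restriction to each member of $\cP$ does. The same holds for the boundary of an acylindrical action on a separable CAT$(-1)$ space, and there is a version for subgroups of $G$. In particular, all such actions of all subgroups of hyperbolic groups are hyperfinite. Karpinski's theorem on the Bowditch boundary is a special case.
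\end{abstract}

\section{Introduction}

A Borel action of a countable group is \emph{hyperfinite} if its orbit equivalence relation is an increasing union of Borel equivalence relations with finite classes. Dougherty, Jackson and Kechris \cite{DJK} proved this for the action of a free group on its boundary. Their theorem was extended to cubulated hyperbolic groups by Huang, Sabok and Shinko \cite{HSS} and to all hyperbolic groups by Marquis and Sabok \cite{MS}. Naryshkin and Vaccaro \cite{NV} later gave a shorter proof. Karpinski \cite{Kar} proved it for the action of a relatively hyperbolic group on the boundary of its relative Cayley graph, and hence on its Bowditch boundary.

Beyond relative hyperbolicity, hyperfiniteness is known for the boundary of the curve graph \cite{PS} and for acylindrical actions on trees \cite{KOSS}. Oyakawa \cite{Oya} showed that every countable acylindrically hyperbolic group has at least one non-elementary acylindrical action whose boundary action is hyperfinite. Karpinski and Miraftab \cite{KM} proved a combination theorem for locally finite hyperbolic graphs with a tree-decomposition.

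The Bowditch boundary is only one of the convergence actions of a relatively hyperbolic group, and it is special in that all but countably many of its points are conical. Every proper action on a proper hyperbolic space gives a convergence action on the boundary. Such an action can have uncountably many non-conical points, as doubly degenerate surface groups do, and the space need not have bounded geometry. The finiteness of geodesic ray bundles used in \cite{MS,Kar} is then unavailable. We prove the following.

\begin{theorem}\label{A}
Let $\G$ be a finitely generated group hyperbolic relative to a finite collection of subgroups $\cP$, and let $G$ be any subgroup of $\G$. Let $Z$ be either
\begin{enumerate}[label=(\alph*),nosep]
\item a compact metrizable space on which $G$ acts as a convergence group, or
\item the boundary of a complete separable CAT$(-1)$ space on which $G$ acts acylindrically.
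\end{enumerate}
Then the action of $G$ on $Z$ is hyperfinite if and only if the action of $G\cap\gamma P\gamma^{-1}$ on $Z$ is hyperfinite for all $P\in\cP$ and $\gamma\in\G$.
\end{theorem}

The action of $G$ need not extend to $\G$ or bear any relation to $\cP$. No assumption is made on the peripheral subgroups, on the stabilizers, or on the dimension of $Z$.

\begin{corollary}\label{B}
In the setting of Theorem \ref{A}, the action of $G$ on $Z$ is hyperfinite in each of the following cases:
\begin{enumerate}[label=(\arabic*),nosep]
\item every subgroup $G\cap\gamma P\gamma^{-1}$ acts elementarily;
\item $G=\G$, and no member of $\cP$ is acylindrically hyperbolic;
\item no member of $\cP$ contains a non-abelian free group.
\end{enumerate}
In particular, it is hyperfinite whenever $G$ is a subgroup of a hyperbolic group.
\end{corollary}

Case (1), with $G=\G$ and $Z$ the Bowditch boundary, is the theorem of \cite{Kar}. That theorem is also contained in the next one, which holds for every countable group.

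\begin{theorem}\label{C}
The action of a countable convergence group on its set of conical points is hyperfinite.
\end{theorem}

One would like to know that every convergence action of a countable group is hyperfinite, and likewise the boundary action of every acylindrical action on a hyperbolic space. We do not prove either statement. For relatively hyperbolic groups, Theorem \ref{A} reduces the first statement, and the CAT$(-1)$ case of the second, to the peripheral subgroups.

The proof of Theorem \ref{A} has two parts. Let $\Delta$ be the Bowditch boundary of $\G$. In Section \ref{s3} we construct uniformly almost equivariant maps from $Z$ to $\Prob(\Delta)$. The main step is an entropy estimate for a random walk on the orbits. Kaimanovich \cite{Kai04} proved amenability of boundary actions under growth assumptions, which are not available here. In Sections \ref{s4} and \ref{s5} we show that, for any Borel action, such maps reduce hyperfiniteness to the peripheral subgroups (Theorem \ref{criterion}). This part uses the covers constructed by Bartels \cite{Bar}. The closest earlier result is the theorem of Naryshkin and Vaccaro \cite{NV2} that treeable equivalence relations satisfying a uniform form of amenability are hyperfinite. We also borrow the finite index argument of \cite{NV}, the composition of maps of bounded multiplicity from \cite{CJMST}, and a convexity argument from \cite{Oza}.

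\section{Preliminaries}

All groups are countable, and $g\to\infty$ means that $g$ leaves every finite set. Finite groups count as virtually cyclic.

\subsection{Borel equivalence relations}

We use the following facts about a countable Borel equivalence relation $E$ on a standard Borel space $Z$; see \cite[Proposition 1.3]{JKL} and \cite[Theorem 5.1, Corollary 8.2]{DJK}.
\begin{enumerate}[label=(H\arabic*)]
\item Hyperfiniteness passes to Borel subrelations and to restrictions. If $E$ is hyperfinite on each of countably many Borel sets whose union meets every class, then $E$ is hyperfinite.
\item If $F\subseteq E$ is hyperfinite and each $E$-class contains finitely many $F$-classes, then $E$ is hyperfinite.
\item Suppose that $\alpha_n:Z\to Z$ are Borel, and that $xEy$ if and only if $\alpha_n(x)=\alpha_n(y)$ for all large $n$. Then $E$ is hyperfinite.
\item If $f:Z\to Z$ is Borel and countable-to-one, then its tail relation $\exists m,n\ f^m(x)=f^n(y)$ is hyperfinite.
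\end{enumerate}

For a measure $\lambda$, we call $E$ \textbf{$\lambda$-hyperfinite} if it is hyperfinite on a conull set. Let $\lambda$ be quasi-invariant under $G$. If the orbit relation is $\lambda$-hyperfinite and almost all stabilizers are amenable, then the action is amenable \cite[Theorem 5.1]{AEG}. An amenable action admits an almost everywhere equivariant Borel map to $\Prob(\Delta)$, for every nonempty compact metrizable $G$-space $\Delta$ \cite{Zim}.

Given such a $\Delta$, fix a dense sequence $(f_j)_{j\ge1}$ in the unit ball of $C(\Delta)$. For a signed measure $m$ put $\|m\|=\sum_j2^{-j}|\int f_j\,dm|$. This norm induces the weak$^*$ topology on $\Prob(\Delta)$.

\begin{defn}
A Borel $G$-space $Z$ \textbf{has almost equivariant maps to} $\Prob(\Delta)$ if for every finite $S\subseteq G$ and $\eps>0$ there is a Borel map $\nu:Z\to\Prob(\Delta)$ with $\|\nu(sz)-s\nu(z)\|\le\eps$ for all $z\in Z$ and $s\in S$.
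\end{defn}

\subsection{Convergence actions}

Let $G$ act by homeomorphisms on a compact metric space $(M,d)$ with at least three points. It acts as a \textbf{convergence group} if every sequence of distinct elements has a subsequence which converges to a constant, locally uniformly on the complement of some point. Equivalently, there are points $g^\pm\in M$ and numbers $\eps_g>0$, with $\eps_g\to0$ as $g\to\infty$, such that
\begin{equation}\label{conv}
d(x,g^-)<\eps_g\quad\text{or}\quad d(gx,g^+)<\eps_g\qquad\text{for all }g\in G,\ x\in M.
\end{equation}
A point $x$ is \textbf{conical} if there are $h_n\in G$ and distinct $a,b\in M$ such that $h_nx\to a$ and $h_n\to b$ locally uniformly on $M\setminus\{x\}$. By \eqref{conv}, $x$ is non-conical exactly when $d(gx,g^+)\to0$ as $g\to\infty$.

We recall some facts from \cite{Tuk,Bow99}. Every subgroup acts properly discontinuously off its limit set. It is \textbf{elementary} if its limit set has at most two points, and otherwise it contains a non-abelian free group. A subgroup that fixes a point $p$ is virtually cyclic or has limit set $\{p\}$.

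\subsection{Relatively hyperbolic groups}

Let $\G$ be hyperbolic relative to $\cP$, with Bowditch boundary $\Delta$. We may discard the finite members of $\cP$. We assume $|\Delta|\ge3$. Otherwise $\G$ is virtually cyclic or belongs to $\cP$, and Theorems \ref{A} and \ref{criterion} are immediate, since Borel actions of virtually cyclic groups are hyperfinite \cite{JKL}.

The following is in \cite{Bow12}. The group $\G$ acts on $\Delta$ as a convergence group. The set $\Lambda\subseteq\Delta$ of parabolic points is countable, their stabilizers are the conjugates of the members of $\cP$, and two distinct parabolic points have finite common stabilizer. Moreover $\Delta$ is the boundary of a proper geodesic hyperbolic space $Y$ on which $\G$ acts properly. For every $C$ there is an invariant family of horoballs $(Y_p)_{p\in\Lambda}$, pairwise more than $C$ apart, such that $\G$ acts cocompactly on the complement of their interiors.

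We use the theorem of Bartels that the action on $\Delta$ is finitely $\cP$-amenable \cite[Theorem 3.1]{Bar}, in the following form.

\begin{thm}[Bartels]\label{bartels}
There is $N$ such that for every finite $S\subseteq\G$ there are a countable $\G$-set $I$ and open sets $V_i\subseteq\Delta$, $i\in I$, with the following properties. Each stabilizer in $I$ is virtually cyclic or fixes a parabolic point. Each $\zeta\in\Delta$ lies in at most $N$ of the $V_i$. For each $\zeta\in\Delta$ there is $i\in I$ such that $s\zeta\in V_{si}$ for all $s\in S$.
\end{thm}

Bartels constructs an invariant open cover of $\G\times\Delta$ in which each set $S^{-1}\times\{\zeta\}$ lies in a single member. To get the form above, let $I$ consist of the members of this cover, of which finitely many orbits suffice, and put $V_i=\{\zeta:(e,\zeta)\in i\}$.

\section{Almost equivariant maps}\label{s3}

In this section $G$ is an arbitrary countable group and $\Delta$ is an arbitrary nonempty compact metrizable $G$-space.

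\subsection{Conical points}

\begin{proof}[Proof of Theorem \ref{C}]
Let $U,V\subseteq M$ be nonempty open sets with $d(U,V)\ge3\rho>0$. Suppose that their open $\rho$-neighbourhoods $U^+,V^+$ do not cover $M$. Let $Z_{U,V}$ be the set of conical points for which one can take $a\in U$ and $b\in V$ in the definition. This set is invariant. It is Borel, because $x\in Z_{U,V}$ if and only if, for some $\tau>0$, infinitely many $g$ satisfy $B(gx,\tau)\subseteq U$ and $B(g^+,\tau)\subseteq V$. Countably many such sets cover the conical points, and $A=Z_{U,V}\cap U$ meets every orbit in $Z_{U,V}$. By (H1), it suffices to consider the orbit relation on $A$.

Put $O=M\setminus U^+$ and
\[
\Sigma=\{s\in G:sO\subseteq V\},\qquad \Sigma^+=\{s\in G:sO\subseteq V^+\}.
\]
Since $V^+\subsetneq O$, these are semigroups not containing $e$. Hence the relation $s'<s\iff ss'^{-1}\in\Sigma^+$ is a strict partial order on $G$.

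For fixed $s$, only finitely many $s'\in\Sigma$ satisfy $s'<s$. Indeed, such an $s'$ maps $O$ into $V$ and maps $s^{-1}(M\setminus V^+)$ into $U^+$. Each of these two fixed sets contains two distinct points. If $\eps_{s'}$ is small enough, then by \eqref{conv} both images come within $\eps_{s'}$ of $s'^+$. This is impossible, as $d(V,U^+)\ge2\rho$.

For $x\in A$ the set $\Sigma_x=\{s\in\Sigma:sx\in U\}$ is nonempty, so it has a $<$-minimal element. Let $s(x)$ be the first such element in a fixed enumeration of $G$, and define $f:A\to A$ by $f(x)=s(x)x$. By (H2) and (H4), it is enough to show that each set $Gx\cap A$ contains finitely many tail classes of $f$.

Fix $x\in A$, with $h_n,a,b$ as in the definition of $Z_{U,V}$. Choose $\tau>0$ with $B(b,2\tau)\subseteq V$, and let $F$ be the finite set of $k\in G$ with $2\eps_k\ge\min\{\rho,\tau\}$. Consider points $t_1x,\dots,t_mx$ of $A$. The compact sets $t_i^{-1}O$ miss $x$. So we can choose $h$ among the $h_n$ with $hx\in U$ and $ht_i^{-1}O\subseteq B(b,\tau)$ for all $i$. We claim that the forward $f$-orbit of each $t_ix$ meets $F^{-1}hx$. If $m>|F|$, two of the points are then tail equivalent, which finishes the proof.

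Write $t=t_i$, and put $g_0=t$ and $g_{n+1}=s(g_nx)g_n$, so that $g_nx=f^n(tx)$. For $n\ge1$ the elements $g_nt^{-1}$ are distinct members of $\Sigma$, and $hg_n^{-1}\in\Sigma$ implies $g_nt^{-1}<ht^{-1}$. Since $hg_0^{-1}\in\Sigma$, there is a largest $n$ with $hg_n^{-1}\in\Sigma$. Put $k=hg_{n+1}^{-1}$, so that $k\notin\Sigma$. We have $hg_n^{-1}\in\Sigma_{g_nx}$, so the minimality of $s(g_nx)=g_{n+1}g_n^{-1}$ gives $k^{-1}\notin\Sigma^+$.

Put $u=g_{n+1}x$ and pick $v\in g_{n+1}t^{-1}O$. Then $u,ku\in U$, $v\in V$ and $kv\in B(b,\tau)$. Suppose that $k\notin F$. Applying \eqref{conv} to $u$ and $v$ leaves two possibilities. If $d(u,k^-)<\eps_k$ and $d(kv,k^+)<\eps_k$, then $kO\subseteq B(k^+,\eps_k)\subseteq V$. If $d(v,k^-)<\eps_k$ and $d(ku,k^+)<\eps_k$, then $k^{-1}O\subseteq B(k^-,\eps_k)\subseteq V^+$. Both were excluded above. Thus $k\in F$, and $g_{n+1}x\in F^{-1}hx$ as claimed.
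\end{proof}

\subsection{Sets with small overlaps}

The next lemma will handle the non-conical points, one measure at a time.

\begin{lem}\label{overlap}
Let $G$ act by homeomorphisms on a Polish metric space $Z$, and let $B\subseteq Z$ be a compact set with $\diam(B\cap gB)\to0$ as $g\to\infty$. Then the orbit relation on $B$ is $\lambda$-hyperfinite for every non-atomic quasi-invariant probability measure $\lambda$ on $Z$.
\end{lem}

\begin{proof}
Suppose not. Define $\rho_g$ by $\lambda(gA)=\int_A\rho_g\,d\lambda$. After discarding an invariant null set, we have $\rho_{gh}(x)=\rho_g(hx)\rho_h(x)$, and $\rho_g(x)$ depends only on $x$ and $gx$. Give the point $gx$ of the orbit of $x$ the weight $\rho_g(x)$, and give a pair of points the smaller of their two weights.

\smallskip
\emph{Step 1: a random walk with a spectral gap.} There are a finite symmetric set $S\ni e$, a Borel set $A\subseteq B$ of positive measure and $c>0$ with the following property. For each finite $W\subseteq A$ contained in one orbit, the edges $(z,sz)$ with $s\in S$ from $W$ to $A\setminus W$ have total weight at least $c$ times the weight of $W$.

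This is the isoperimetric criterion of \cite{Kai97}, and we recall the reason. If it failed, then for any $S$ and $c$ we could exhaust $B$, up to a null set, by repeatedly removing Borel families of disjoint finite sets that violate the inequality relative to what remains. These sets form a finite Borel equivalence relation. The integral of $\min\{1,\rho_s\}$ over the set of $x\in B\cap s^{-1}B$ that it separates from $sx$ is at most $2c$. Letting $c\to0$ and $S$ exhaust $G$, the Borel--Cantelli lemma would give $\lambda$-hyperfiniteness.

Rescale $\lambda$ so that $\lambda(A)=1$. For $x\in A$ and $s\in S\setminus\{e\}$ put
\[
p(x,s)=\frac{1}{2|S|}\min\{1,\rho_s(x)\}\,1_A(sx),
\]
and let $p(x,e)$ be the remaining probability. Choose $x_0$ with law $\lambda|_A$. Inductively choose $s_t$ with law $p(x_{t-1},\cdot)$ and put $x_t=s_tx_{t-1}$. Write $\sigma_n=(s_1,\dots,s_n)$ and $g_n=s_n\cdots s_1$. Since $p(x,s)=\rho_s(x)p(sx,s^{-1})$, the chain is stationary and reversible: $(x_n;s_n^{-1},\dots,s_1^{-1})$ has the same law as $(x_0;s_1,\dots,s_n)$.

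By Cheeger's inequality \cite[Chapter 6]{LP}, the transition operator on the weighted $\ell^2$-space of each set $Gx\cap A$ has norm at most some $\theta<1$. Lift the chain to $\{g\in G:gx\in A\}$, with weights $\rho_g(x)$, and let $P_x$ be the lifted operator. The norm of a reversible chain is determined by the decay of its return probabilities, and lifting does not increase them. Hence $\|P_x\|\le\theta$.

\smallskip
\emph{Step 2: the steps carry little information about $x_0$.} Let $I_n$ be the mutual information of $x_0$ and $\sigma_n$. We show that $I_n=o(n)$. Fix $\eps>0$. Choose a continuous, strictly positive $q:B\to\Prob(S)$ with
\[
\Ex\log\frac{p(x_0,s_1)}{q(x_0,s_1)}\le\eps.
\]
Choose $r>0$ such that $|\log q(x,s)-\log q(y,s)|\le\eps$ whenever $d(x,y)\le r$. All but finitely many $g$ satisfy $\diam(B\cap gB)\le r$, and the others are uniformly continuous on $B$. So there is a finite Borel partition $Q_1,\dots,Q_m$ of $B$ with $\diam(B\cap gQ_i)\le r$ for all $g$ and $i$. Choose points $y_{i,g}\in B$, lying in $gQ_i$ whenever this is possible. Define a probability measure on $S^n$ by
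\[
\pi(s_1,\dots,s_n)=\frac1m\sum_{i=1}^m\prod_{t=1}^n q(y_{i,\,s_{t-1}\cdots s_1},s_t).
\]
If $x_0\in Q_i$, then $d(x_t,y_{i,g_t})\le r$ for all $t$. By nonnegativity of relative entropy and by stationarity,
\[
I_n\le\Ex\log\frac{\prod_t p(x_{t-1},s_t)}{\pi(\sigma_n)}\le\log m+2n\eps.
\]

\smallskip
\emph{Step 3: a lower bound.} Put $\phi(g)=\int_{A\cap g^{-1}A}\sqrt{\rho_g}\,d\lambda$. Condition on $\sigma_n$, and let $f$ be the conditional density of $x_0$ with respect to $\lambda$. It is supported on $A\cap g_n^{-1}A$. The conditional density of $x_n$ at the point $g_nx$ is $f(x)/\rho_{g_n}(x)$. By reversibility,
\[
\Ex\log f(x_0)=\Ex\log\frac{f(x_0)}{\rho_{g_n}(x_0)}=I_n.
\]
Jensen's inequality gives $\log\phi(g_n)\ge\int f\log(\sqrt{\rho_{g_n}}/f)\,d\lambda$. Taking expectations, we obtain
\begin{equation}\label{lower}
\Ex\log\phi(g_n)\ge-I_n.
\end{equation}

\smallskip
\emph{Step 4: an upper bound.} For distinct $x,y\in A$ the set $W=W(x,y)=\{g:gx,gy\in A\}$ is finite, since $x,y\in B\cap g^{-1}B$ for every $g\in W$. As $\lambda$ is non-atomic, this applies to almost every pair. We have $\Ex\,\phi(g_n)=\iint_{A\times A}F\,d\lambda\,d\lambda$, where
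\[
F(x,y)=\sum_{g\in W(x,y)}P_x^n(e,g)\sqrt{\rho_g(y)}.
\]
The changes of variables $(x,y)\mapsto(hx,hy)$ show that $F$ has the same integral over $A\times A$ as its weighted average
\[
\frac{\sum_{h\in W}\rho_h(x)\rho_h(y)F(hx,hy)}{\sum_{h\in W}\rho_h(x)\rho_h(y)}.
\]
Put $u(h)=1_W(h)\sqrt{\rho_h(y)}$. In the $\ell^2$-space with weights $\rho_h(x)$, the numerator is $\langle P_x^nu,u\rangle$ and the denominator is $\langle u,u\rangle$. Therefore $\Ex\,\phi(g_n)\le\theta^n$. Together with \eqref{lower} and Jensen's inequality, this gives $I_n\ge n\log(1/\theta)$, contradicting Step 2.
\end{proof}

\subsection{Convergence actions}

To pass from individual measures to a uniform statement we use convexity. For a countable $G$-set $\Pi$, possibly empty, let $\mathcal K=\Prob(\Delta\sqcup\Pi)$, with the norm $\|m|_\Delta\|+\sum_{p\in\Pi}|m(p)|$. This is a bounded separable convex set, on which $G$ acts by affine homeomorphisms.

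\begin{lem}\label{convex}
Let $G$ act by homeomorphisms on a Polish space $Z$. Suppose that for every quasi-invariant probability measure on $Z$ there is an almost everywhere equivariant Borel map $Z\to\mathcal K$. Then for every compact $K\subseteq Z$, finite $S\subseteq G$ and $\eps>0$ there is a continuous $F:Z\to\mathcal K$ with $\|F(sz)-sF(z)\|<\eps$ for all $z\in K$ and $s\in S$.
\end{lem}

\begin{proof}
For continuous $F$, the function $\Phi_F(z)=\sum_{s\in S}\|F(sz)-sF(z)\|$ is continuous in $z$ and convex in $F$. Suppose that no $\Phi_F$ is less than $\eps$ throughout $K$. Then the convex set of functions in $C(K)$ that dominate some $\Phi_F$ is disjoint from the open convex set $\{u:u<\eps\}$. By the Hahn--Banach theorem there is a probability measure $\lambda_0$ on $K$ with $\int\Phi_F\,d\lambda_0\ge\eps$ for all $F$.

Choose a quasi-invariant $\lambda$ with $\lambda_0\ll\lambda$, and an equivariant map for $\lambda$. Since $\mathcal K$ is separable and convex, this map is an almost everywhere limit of continuous maps $F_n$. Then $\Phi_{F_n}\to0$ boundedly and almost everywhere, which is a contradiction.
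\end{proof}

\begin{prop}\label{mapsconv}
Let $G$ act as a convergence group on $M$, and let $\Pi\subseteq M$ be the set of points with non-amenable stabilizer. Then $\Pi$ is countable, and $M\setminus\Pi$ has almost equivariant maps to $\Prob(\Delta)$.
\end{prop}

\begin{proof}
The stabilizer of $p\in\Pi$ contains a finitely generated non-amenable subgroup, whose limit set is $\{p\}$. Hence $\Pi$ is countable.

Let $\lambda$ be a quasi-invariant probability measure on $M$. The orbit relation is hyperfinite on the countable set of atoms and, by Theorem \ref{C}, on the conical points. At each remaining point $x$ we have $d(gx,g^+)\to0$. By Egorov's theorem, almost all of these points are covered by countably many compact sets $B$ on which the convergence is uniform. For such a set $\diam(gB)\to0$, so Lemma \ref{overlap} applies. Thus the orbit relation is $\lambda$-hyperfinite, and the action on $M\setminus\Pi$ is amenable. We obtain an almost everywhere equivariant map $M\setminus\Pi\to\Prob(\Delta)$, which we extend to a map $M\to\mathcal K$ by sending $p\in\Pi$ to $\delta_p$. Given $S$ and $\eps$, let $F$ be the map provided by Lemma \ref{convex} with $K=M$.

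For $p\in\Pi$, the stabilizer $G_p$ acts properly discontinuously on $M\setminus\{p\}$. So this action has a Borel transversal and finite stabilizers. Hence there is an equivariant Borel map $\kappa:\Pi\times(M\setminus\Pi)\to\Prob(\Delta)$: on a transversal, take the uniform measure on an orbit of the finite stabilizer, and extend equivariantly. For $z\notin\Pi$ put
\[
\nu(z)=F(z)|_\Delta+\sum_{p\in\Pi}F(z)(p)\,\kappa(p,z).
\]
Since $\kappa$ is equivariant and $\|\kappa(p,z)\|\le1$, we have $\|\nu(sz)-s\nu(z)\|\le\|F(sz)-sF(z)\|<\eps$ for $s\in S$.
\end{proof}

\subsection{Acylindrical actions}

Let $X$ be a complete separable CAT$(-1)$ space with basepoint $o$, and write $[w,\xi)$ for the ray from $w\in X$ to $\xi\in\partial X$. We use the following standard facts; see \cite{Bou}. Rays with the same endpoint approach each other exponentially fast. The formula $d(\xi,\eta)=e^{-(\xi|\eta)_o}$ defines a complete separable metric on $\partial X$. Let $b(g,\xi)$ be the value at $g^{-1}o$ of the Busemann function of $\xi$ that vanishes at $o$. Then $b$ is a continuous cocycle, $|b(g,\xi)|\le d(o,go)$, and
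\begin{equation}\label{conf}
d(g\xi,g\eta)=e^{-(b(g,\xi)+b(g,\eta))/2}\,d(\xi,\eta).
\end{equation}

Suppose that $G$ acts \textbf{acylindrically} on $X$: for each $r$ there are $\ell$ and $N$ such that any two points at distance at least $\ell$ are both moved at most $r$ by at most $N$ elements. A subgroup is \textbf{elementary} if it has bounded orbits or is virtually cyclic. A non-elementary subgroup contains independent loxodromic elements \cite[Theorem 1.1]{Osi}.

A subgroup with bounded orbits acts properly on $\partial X$. Indeed, suppose that $h_n$ are distinct elements of it, with $\xi_n\to\xi$ and $h_n\xi_n\to\xi'$. Then for each $t$ and all large $m,n$, the elements $h_m^{-1}h_n$ move both $o$ and the point at distance $t$ along $[o,\xi)$ by an amount bounded independently of $t$. This contradicts acylindricity. In particular, all stabilizers in $\partial X$ are virtually cyclic.

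\begin{lem}\label{amenacyl}
The action of $G$ on $\partial X$ is amenable for every quasi-invariant probability measure $\lambda$.
\end{lem}

\begin{proof}
Let $\ell,N$ be the acylindricity constants for $r=10$. Take $p,q$ in a fixed countable dense subset of $X$, with $d(p,q)\ge\ell$. For $w\in X$ and $\xi\in\partial X$ define
\[
\psi^\xi_w(g)=\max\bigl\{0,\ 1-\max\{d(gp,[w,\xi)),\,d(gq,[w,\xi))\}\bigr\}.
\]
Suppose that $\psi_w^\xi$ is positive at $g$ and $g'$, that $|d(w,gp)-d(w,g'p)|\le1$, and that the pairs $gp,gq$ and $g'p,g'q$ come in the same order along the ray. Then $g^{-1}g'$ moves $p$ and $q$ by at most $10$. So for each $t$, at most $2N$ elements $g$ in the support of $\psi^\xi_w$ have $d(w,gp)\in[t,t+1]$. Since asymptotic rays converge exponentially, $\psi^\xi_w-\psi^\xi_o\in\ell^1(G)$.

It follows that the Borel set $Z_{p,q}=\{\xi:\sum_g\psi_o^\xi(g)=\infty\}$ is invariant. For $\xi\in Z_{p,q}$, let $\mu_t^\xi\in\Prob(G)$ be the normalization of the restriction of $\psi_o^\xi$ to $\{g:d(o,gp)\le t\}$. Before normalization, $s\mu_t^\xi$ and $\mu_t^{s\xi}$ differ in $\ell^1$ by an amount that is bounded in $t$, while their masses tend to infinity. Thus $\|s\mu_t^\xi-\mu_t^{s\xi}\|_1\to0$, and the action on $Z_{p,q}$ is amenable.

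Now let $\xi$ lie in none of the sets $Z_{p,q}$, and let $K\subseteq\partial X$ be compact. We claim that
\[
1_K(g\xi)\,e^{-(g\xi|go)_o}\to0\qquad\text{as }g\to\infty.
\]
Otherwise there are distinct $g_n$ such that $g_n\xi\to a$ and the rays $g_n[o,\xi)$ pass within a bounded distance of $o$. Choose $p,q$ very close to two points far out on $[o,a)$. For large $n$ both lie within $1/2$ of $g_n[o,\xi)$. Then $\psi_o^\xi(g_n^{-1})\ge1/2$, so $\xi\in Z_{p,q}$, a contradiction.

By Egorov's theorem, almost all such points $\xi$ are covered by countably many compact sets $B$, each contained in a compact set $K$ for which the convergence is uniform on $B$. The points of $B\cap gB$ then have Gromov product with $go$ tending uniformly to infinity, so $\diam(B\cap gB)\to0$. By Lemma \ref{overlap}, the orbit relation is $\lambda$-hyperfinite off the sets $Z_{p,q}$; the atoms of $\lambda$ again form a countable set. The stabilizers are amenable, and the lemma follows.
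\end{proof}

Since $\partial X$ need not be $\sigma$-compact, Lemma \ref{convex} is not enough by itself. We cut the orbits at random into relatively compact pieces.

\begin{prop}\label{mapsacyl}
The space $\partial X$ has almost equivariant maps to $\Prob(\Delta)$.
\end{prop}

\begin{proof}
Fix $S$ and $\eps$. Let $|\cdot|$ be a proper, symmetric, integer-valued length function on $G$, and let $L$ be a large integer. Let $G$ act on $\partial X\times\R$ by $g(\xi,t)=(g\xi,t+b(g,\xi))$, and put $H=\partial X\times[0,L)$. For each $k\ge1$, partition $\partial X$ into Borel sets $Q_{k,j}$, $j\ge0$, of diameter at most $1/k$. For $y=(\xi,t)\in H$ put
\[
u_k(y)=\min\{|g|+j:\ gy\in H,\ g\xi\in Q_{k,j}\}.
\]
If $y,sy\in H$, then $|u_k(sy)-u_k(y)|\le|s|$. Also, $y,gy\in H$ implies $|b(g,\xi)|<L$. So by \eqref{conf}, a set on which $u_k$ is bounded projects into finitely many subsets of $\partial X$ of diameter at most $e^L/k$.

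Choose independent random integers $a_k$, uniform in $[0,2^kL)$. Say that two points of $H$ are in the same \emph{cell} if they are in the same orbit and, for every $k$, the function $\lfloor(u_k+a_k)/(2^kL)\rfloor$ takes the same value at both. Points $y,sy\in H$ are in different cells with probability at most $|s|/L$. Each $u_k$ is bounded on each cell, so the projection of a cell to $\partial X$ has compact closure.

Fix a sequence of continuous maps $F_n:\partial X\to\Prob(\Delta)$ that approximates every continuous map uniformly on every compact set. For instance, embed $\partial X$ in the Hilbert cube and take a dense sequence of continuous maps from the cube to $\Prob(\Delta)$. By Lemmas \ref{amenacyl} and \ref{convex}, for each cell there is a least $n$ such that $\|F_n(s\eta)-sF_n(\eta)\|\le\eps/2$ for all $s\in S$ and all $\eta$ in the projection of the cell. This number is a Borel function $n(\xi,t,a)$, constant on cells. Put
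\[
\nu(\xi)=\frac1L\int_0^L\Ex\,F_{n(\xi,t,a)}(\xi)\,dt.
\]
To compare $\nu(s\xi)$ with $s\nu(\xi)$, substitute $t+b(s,\xi)$ for $t$ in the integral defining $\nu(s\xi)$. Outside a set of parameters $(t,a)$ of probability at most $(d(o,so)+|s|)/L$, the two integrands use the same map $F_n$. Hence $\|\nu(s\xi)-s\nu(\xi)\|\le\eps$ for all $\xi$ and all $s\in S$, once $L$ is large.
\end{proof}

\section{Covers of the space of measures}\label{s4}

From now on $\G$ is hyperbolic relative to $\cP$, $\Delta$ is its Bowditch boundary, and $\Omega=\Prob(\Delta)$. We extend Theorem \ref{bartels} from points to measures.

\begin{prop}\label{cover}
There is $D$ such that for every finite $S\subseteq\G$ there are a countable $\G$-set $I_0$ with virtually cyclic stabilizers and open sets $U_i\subseteq\Omega$, indexed by $I=\Lambda\sqcup I_0$, such that:
\begin{enumerate}[label=(\arabic*),nosep]
\item each $\nu\in\Omega$ lies in at most $D$ of the $U_i$;
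\item for each $\nu\in\Omega$ there is $i\in I$ with $s\nu\in U_{si}$ for all $s\in S$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct two families of open sets.

\smallskip
\emph{Measures with a large atom.} With $V_i$ as in Theorem \ref{bartels}, put $U_i=\{\nu:\nu(V_i)>1/4\}$. These sets are open, and each measure lies in at most $4N$ of them. They satisfy (2) for every measure with an atom of mass greater than $1/4$.

\smallskip
\emph{The remaining measures.} Let $\Omega'$ be the open invariant set of measures all of whose atoms have mass less than $1/2$. The action of $\G$ on $\Omega'$ is proper. To see this, suppose that $\nu_n\to\nu$ and $g_n\nu_n\to\nu'$, with the $g_n$ distinct. We may assume that $g_n^-\to a$ and $g_n^+\to b$. Then \eqref{conv} gives $\nu(\{a\})+\nu'(\{b\})\ge1$, so $\nu$ and $\nu'$ are not both in $\Omega'$.

By properness there is a continuous $\chi\ge0$ on $\Omega'$ with $\sum_g\chi(g^{-1}\nu)=1$, the sum being locally finite. Fix $y_0\in Y$. For $\nu\in\Omega'$ and $y\in Y$ put
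\[
\Phi_\nu(y)=\sum_{g\in\G}\chi(g^{-1}\nu)\,e^{d(y,gy_0)},\qquad
B(\nu)=\{y\in Y:\Phi_\nu(y)<2\min\Phi_\nu\}.
\]
The set $B(\nu)$ is nonempty and depends equivariantly on $\nu$. Both $\Phi_\nu(y)$ and $\min\Phi_\nu$ are continuous in $\nu$, so $\{\nu:y\in B(\nu)\}$ is open for each $y$.

Let $\delta$ be the constant in the four-point condition for $Y$. If $m$ is a midpoint of $y$ and $y'$, then
\[
d(m,x)\le\max\{d(y,x),d(y',x)\}-\tfrac12d(y,y')+2\delta\qquad\text{for all }x\in Y.
\]
For $y,y'\in B(\nu)$ this gives $\Phi_\nu(m)\le4e^{2\delta-d(y,y')/2}\min\Phi_\nu$. Hence $B(\nu)$ has diameter at most $C=4\delta+2\log4$.

Choose invariant horoballs $(Y_p)_{p\in\Lambda}$ that are more than $C$ apart, and a compact set $K$ whose translates $Y_g=gK$, $g\in\G$, cover their complement. A set of diameter at most $C$ meets at most one horoball and, by properness, a uniformly bounded number of the $Y_g$. For $i\in\Lambda\sqcup\G$ put
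\[
U_i=\{\nu\in\Omega':B(\nu)\cap Y_i\ne\emptyset\}.
\]
These open sets cover $\Omega'$ with bounded multiplicity and satisfy $gU_i=U_{gi}$. So they satisfy (2) on $\Omega'$, for every $S$.

\smallskip
Take the two families together. An index whose stabilizer is not virtually cyclic determines a unique parabolic point fixed by that stabilizer, and does so equivariantly. Replace the sets whose indices determine $p\in\Lambda$, together with the set already indexed by $p$, by their union, and index it by $p$. This preserves (1) and (2).
\end{proof}

\section{Hyperfiniteness of the action}\label{s5}

Let $G\le\G$ act in a Borel way on a standard Borel space $Z$, with orbit relation $E$. The main result of this section is the following.

\begin{thm}\label{criterion}
Suppose that $Z$ has almost equivariant maps to $\Prob(\Delta)$. Then $E$ is hyperfinite if and only if the action of $G_p=G\cap\G_p$ on $Z$ is hyperfinite for every parabolic point $p\in\Lambda$.
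\end{thm}

We first pull the covers of Proposition \ref{cover} back to $Z$.

\begin{lem}\label{pull}
Suppose that $Z$ has almost equivariant maps to $\Prob(\Delta)$. Let $S\subseteq G$ be finite and symmetric, and let $D$ and $I$ be as in Proposition \ref{cover}. Then there is a Borel map $\iota:Z\to I$ with finite range such that
\[
|\{s^{-1}\iota(sz):s\in S\}|\le D\qquad\text{for all }z\in Z.
\]
\end{lem}

\begin{proof}
By compactness of $\Omega$, there are $\eps>0$ and a finite set $I_1\subseteq I$ with the following property. For each $\nu\in\Omega$ there is $i\in I_1$ such that, for all $s\in S$, the distance from $s\nu$ to $\Omega\setminus U_{si}$ is greater than $\eps$. Choose a Borel map $\nu:Z\to\Omega$ for $S$ and $\eps$, and let $\iota(z)$ be the first such index for $\nu(z)$. Then $\nu(sz)\in U_{s\iota(z)}$ for all $z$ and $s\in S$. Applying this to $sz$ and $s^{-1}$ gives $\nu(z)\in U_{s^{-1}\iota(sz)}$. The bound now follows from Proposition \ref{cover}(1).
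\end{proof}

An index with virtually cyclic stabilizer can be traded for a nearby point of the orbit.

\begin{lem}\label{round}
Let $J$ be a countable $G$-set with virtually cyclic stabilizers, let $Z'\subseteq Z$ be Borel, and let $j:Z'\to J$ be a Borel map with finite range. For each finite $S\subseteq G$ there are a finite set $T\subseteq G$ and a Borel map $\beta:Z\to Z$, with $\beta(z)\in Tz$ for all $z$, such that
\[
|\beta(Sz)|\le6\,|\{s^{-1}j(sz):s\in S\}|\qquad\text{whenever }Sz\subseteq Z'.
\]
\end{lem}

\begin{proof}
First let $H\le G$ be virtually cyclic and $F\subseteq H$ finite. We construct a Borel map $\beta_H:Z\to Z$, which moves points by elements of a finite subset of $H$, such that $|\beta_H(Fz)|\le6$ for all $z$.

Let $H_r$ be the ball of radius $r$ in a word metric on $H$. Since $H$ has at most linear growth, there is $r$ with $F\subseteq H_{2r}$ and $|H_{5r}|\le6|H_r|$. The Schreier graph of $H$ on $Z$ has bounded degree, so it has a Borel maximal set of vertices at pairwise distances greater than $2r$ \cite{KST}. Let $\beta_H(z)$ be a point of this set within distance $2r$ of $z$, chosen in a Borel way. The points of $\beta_H(Fz)$ have the form $h_iz$ with $h_i\in H_{4r}$. For distinct points, the sets $H_rh_i$ are disjoint subsets of $H_{5r}$. So there are at most six of them.

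Now choose a representative of each $G$-orbit in $J$. For each $i$ in the range of $j$, choose $t_i\in G$ taking $i$ to its representative. For each of the finitely many representatives that occur, let $H$ be its stabilizer and let $F$ be the set of products $t_{i'}s's^{-1}t_i^{-1}$, with $s,s'\in S$, that lie in $H$. For $z\in Z'$ put $\beta(z)=\beta_H(t_{j(z)}z)$, where $H$ corresponds to the orbit of $j(z)$. Elsewhere put $\beta(z)=z$.

Suppose that $i=j(sz)$ and $i'=j(s'z)$ satisfy $s^{-1}i=s'^{-1}i'$. Then $t_{i'}s's^{-1}t_i^{-1}$ fixes their common representative, so it lies in $F$, and it takes $t_isz$ to $t_{i'}s'z$. Hence each value of $s^{-1}j(sz)$ accounts for at most six points of $\beta(Sz)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The forward implication is (H1). For the converse, let $B_1\subseteq B_2\subseteq\cdots$ be finite sets with union $G$. We define $S_n$, $\iota_n$, $\beta_n$ and $T_n$ by induction.

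Let $S_n\subseteq G$ be a finite symmetric set containing $e$, $B_n$ and $T_{n-1}\cdots T_1B_n$. Let $\iota_n:Z\to I_n$ be given by Lemma \ref{pull} for the set $S_n^3$. For $k=1,2,3$ put
\[
L_n^k(z)=\{s^{-1}\iota_n(sz):s\in S_n^k\}.
\]
Thus $|L_n^3(z)|\le D$, and for $s\in S_n$ we have
\begin{equation}\label{sandwich}
L^1_n(z)\subseteq s^{-1}L_n^2(sz)\subseteq L_n^3(z).
\end{equation}
Let $J_n$ be the set of nonempty finite subsets of $I_n$ other than the singletons $\{p\}$ with $p\in\Lambda$. A member of $J_n$ contains either an index with virtually cyclic stabilizer or two parabolic points, so its stabilizer is virtually cyclic. Let $\beta_n$ and $T_n$ be given by Lemma \ref{round}, applied to $S_n$ and to the map $L_n^2$ on the set where its value lies in $J_n$.

Call $z$ \emph{$n$-parabolic} if $L_n^1(z)=\{p\}$ for some $p\in\Lambda$. Suppose that $z$ is not $n$-parabolic. By \eqref{sandwich}, $L_n^2(sz)\in J_n$ for all $s\in S_n$, and $s^{-1}L_n^2(sz)$ takes at most $2^D$ values. Hence
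\begin{equation}\label{mult}
|\beta_n(S_nz)|\le6\cdot2^D\qquad\text{if $z$ is not $n$-parabolic.}
\end{equation}

We split $Z$ into three invariant Borel sets. Let $Z_1$ be the union of the orbits of the points which, for infinitely many $n$, are not $n$-parabolic. For $z\notin Z_1$ and $g\in G$ we have
\begin{equation}\label{event}
\iota_n(z)\in\Lambda\quad\text{and}\quad\iota_n(gz)=g\,\iota_n(z)\qquad\text{for all large }n.
\end{equation}
Let $Z_2$ be the set of $z\notin Z_1$ for which the sequence $\iota_n(z)$ is eventually constant, and let $Z_3$ be the rest.

\smallskip
\emph{The set $Z_1$.} Put $f_n=\beta_n\circ\cdots\circ\beta_1$. Then $f_n(z)\in T_n\cdots T_1z$, so $f_n$ is finite-to-one. The relations $f_n(x)=f_n(y)$ form an increasing sequence of finite Borel subrelations of $E$. Let $F$ be their union, which is hyperfinite. By the choice of $S_n$ we have $f_n(B_nz)\subseteq\beta_n(S_nz)$. If $z$ fails to be $n$-parabolic for infinitely many $n$, then \eqref{mult} shows that every finite subset of $Gz$ meets at most $6\cdot2^D$ classes of $F$. So $E$ is hyperfinite on $Z_1$ by (H2).

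\smallskip
\emph{The set $Z_2$.} By \eqref{event}, the eventual value of $\iota_n(z)$ is an equivariant Borel map $Z_2\to\Lambda$. On the fibre over $p$, the relation $E$ is the orbit relation of $G_p$, which is hyperfinite by assumption. Since $\Lambda$ is countable, $E$ is hyperfinite on $Z_2$ by (H1).

\smallskip
\emph{The set $Z_3$.} For $z\in Z_3$, let $n'>n$ be least with $\iota_{n'}(z)\ne\iota_n(z)$, and put $q_n(z)=(\iota_n(z),\iota_{n'}(z))$. By \eqref{event}, for all large $n$ this is a pair of distinct parabolic points, and $q_n(gz)=g\,q_n(z)$. Choose a representative of each $G$-orbit of such pairs. For each pair $q$, choose $t_q\in G$ taking $q$ to its representative $\bar q$. The stabilizer $G_{\bar q}$ is finite.

Fix a Borel linear order on $Z$. If $q=q_n(z)$ is a pair of distinct parabolic points, let $\alpha_n(z)$ be the least point of the finite set $G_{\bar q}\,t_qz$. Otherwise put $\alpha_n(z)=z$. Then $\alpha_n(z)\in Gz$, and $\alpha_n(gz)=\alpha_n(z)$ for all large $n$. So $E$ is hyperfinite on $Z_3$ by (H3).
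\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The forward implication is (H1). For the converse, we may assume that $Z$ has at least three points. The groups $G_p$ with $p\in\Lambda$ are the groups $G\cap\gamma P\gamma^{-1}$. In case (a), Proposition \ref{mapsconv} and Theorem \ref{criterion} show that the action is hyperfinite off a countable invariant set, and hence on $Z$. In case (b), apply Proposition \ref{mapsacyl} and Theorem \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
In case (a), an elementary subgroup acts properly off a set of at most two points. In case (b), it acts properly on $Z$ or is virtually cyclic. A proper action has a Borel transversal, so in all cases its action on $Z$ is hyperfinite. Theorem \ref{A} therefore gives (1).

A group with a non-elementary action of type (a) is acylindrically hyperbolic by \cite{Sun}, and so is a group with a non-elementary action of type (b), by definition \cite{Osi}. In both cases it contains a non-abelian free group. Thus (2) and (3) are special cases of (1). The last assertion is the case $\cP=\emptyset$.
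\end{proof}

\end{document}
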